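\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ee}{{\rm e}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kn}{\mathcal{K}_n(\textsc{Exp}(1))}

\title{A simpler forward-backward\\ single-source shortest paths algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson and Zwick proved that single-source shortest paths in a complete directed
graph on $n$ vertices with independent exponential edge weights can be found in
$O(n)$ time, except with probability $\exp(-\Theta(n/\log n))$, when the outgoing
and incoming adjacency lists are sorted by weight. We give a short, self-contained
proof of their theorem using a simpler algorithm. The algorithm grows a ball around
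the source in rounds. In each round, the vertices of the ball or of its complement,
whichever is smaller, read a little further into their lists. The probabilistic
analysis consists of two union bounds and a count of very light edges. It lowers the
failure probability to $3\ee^{-n}$, covers all sources at once, and applies also to
uniform weights and to undirected graphs. An $O(n^2)$ bound for all-pairs shortest
paths follows with the same failure probability.
\end{abstract}

\section{Introduction}

\subsection{Shortest paths}

In the \emph{Single-Source Shortest Paths} (SSSP) problem we are given a graph with
$n$ vertices, $m$ edges of non-negative weight and a source $s$, and must find a tree
of shortest paths from $s$. The \emph{All-Pairs Shortest Paths} (APSP) problem asks
for such a tree from each vertex. Dijkstra's algorithm \cite{Di59} with Fibonacci
heaps \cite{FT87} handles one source in $O(m+n\log n)$ time. When the adjacency lists
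are sorted by weight, it may be possible to leave most of the edges unread.

\subsection{Average case results}

Let $\Kn$ be the complete directed graph on $n\ge2$ vertices with independent
exponential edge weights of mean $1$. Spira \cite{Sp73} showed that sorted outgoing
lists allow the SSSP problem on this graph to be solved in $O(n\log^2n)$ expected
time. Later work brought this down to $O(n\log n)$ \cite{MT87,MP97}. By a different
route, Peres \textit{et al.}\ \cite{PSSZ13} obtained $O(n^2)$ expected time for the
APSP problem.

Wilson and Zwick \cite{WZ} discovered that sorted \emph{incoming} lists remove the
last logarithm. Their main theorem is that, given both kinds of lists, the SSSP
problem on $\Kn$ can be solved in $O(n)$ time, both in expectation and with
probability $1-\exp(-\Theta(n/\log n))$. They also showed that outgoing lists alone
require $\Omega(n\log n)$ time.

Their algorithm interleaves forward and backward scans by means of two priority
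queues and a system of requests. Its analysis uses the exact law of the shortest
paths tree \cite{DP93,Ja99}, followed by a long argument that the keys in both queues
are spread almost uniformly within buckets \cite[Sections 4, 5 and 9]{WZ}.

\subsection{A simpler SSSP algorithm}

We prove the same theorem, with failure probability $3\ee^{-n}$, by means of a
different algorithm (Theorem~\ref{T-main}). The proof rests on three observations.

First, forward and backward scans need almost no coordination. Give each vertex a
radius up to which it has read its lists. If the radii on one side of the cut
between settled and unsettled vertices grow twice as fast as the search advances,
then every shortest path edge is seen in time. We always choose the smaller side.

Second, the law of the tree is not needed. The rounded distances form an integer
labeling of the vertices that almost satisfies the triangle inequality. A widely
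spread labeling is so unlikely to do so that we can take a union bound over all
labelings.

Third, the keys need not be sorted, so their distribution within a bucket is
irrelevant. A vertex with no very light incoming edge has its final label when its
bucket is reached. The other vertices are few enough to be kept in a heap.

\subsection{A simpler APSP algorithm}

Our algorithm needs its lists sorted only by a small integer key, which can be
arranged in $O(n^2)$ worst-case time. The APSP result of \cite{WZ} thus follows
without a probabilistic analysis of sorting.

\subsection{Related results}

We take from \cite{WZ} the use of backward scans, the change of direction at the
median distance, and the factor $2$ in the radii. Our set $E(h)$ below is a rounded
and enlarged version of their set of \emph{pertinent} edges. Searching from the
unsettled side also appears in the breadth-first search of Beamer \textit{et al.}\
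\cite{BAP12}, and for weighted graphs in Chakaravarthy \textit{et al.}\
\cite{CCPS14}.

The data structure is assembled from known ideas. Buckets go back to Dial
\cite{Dial69} and multi-level buckets to Denardo and Fox \cite{DF79}. They are
combined with heaps in \cite{CGS99} and \cite{WZ}. Dinitz \cite{Din78} observed that
a bucket no wider than the lightest edge may be emptied in any order. Vertex-by-vertex
forms of this rule underlie the $O(m)$ average-time algorithms of Meyer \cite{Me03},
Hagerup \cite{Ha06} and Goldberg \cite{Go08}. Our union bound over labelings is a
relative of the familiar union bound over cuts in a random graph.

\subsection{Organization of paper}

Section~\ref{S-alg} presents the algorithm, proves it correct and bounds its running
time deterministically. Section~\ref{S-exp} contains the probabilistic analysis and
the main theorem. Other distributions are treated in Section~\ref{S-other} and the
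APSP problem in Section~\ref{S-apsp}. Section~\ref{S-concl} concludes.

\section{The shortest paths algorithm}\label{S-alg}

The input is a simple directed graph $G=(V,E)$ with non-negative weights, sorted
outgoing and incoming adjacency lists, and a source $s$. As in \cite{WZ}, arithmetic
on weights and rounding to a bucket index take unit time. We use Fibonacci heaps
\cite{FT87}, which support \texttt{insert}, \texttt{min} and \texttt{decrease-key} in
$O(1)$ amortized time and \texttt{extract-min} in $O(\log n)$ amortized time.

\emph{Every weight is multiplied by $n$ when it is read.} We write $c[u,v]$ for the
scaled weight of $(u,v)$ and $d_v$ for the scaled distance from $s$ to $v$. The
\emph{level} of $v$ is $\ell(v)=\lfloor d_v\rfloor$, and $B(t)=\{v: d_v<t\}$. An edge
$(u,v)$ is \emph{tight} if $d_u+c[u,v]=d_v<\infty$. Every edge of a shortest path
from $s$ is tight.

\subsection{Description of the algorithm}

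Let $\delta=1/\lceil\sqrt n\,\rceil$. A vertex is \emph{special} if it has an incoming
edge of weight less than $\delta$, and \emph{ordinary} otherwise.

The algorithm maintains a set $S$ of \emph{settled} vertices and an integer
\emph{radius} $r[v]$ for each vertex. An edge $(u,v)$ is \emph{visible} if
\[ c[u,v]<\max(r[u],r[v])\,. \]
Labels are kept as in Dijkstra's algorithm, using visible edges only. That is,
$d[s]=0$, and every unsettled $v\ne s$ has
\begin{equation}\label{E-label}
 d[v]=\min\{\,d[u]+c[u,v] : u\in S \text{ and } (u,v)\text{ is visible}\,\}\,,
\end{equation}
with $p[v]$ a minimizing $u$, and $\min\varnothing=\infty$. To \emph{settle} $v$ is to
add it to $S$, after which $d[v]$ and $p[v]$ stay fixed. A finite label is the length
of a path, so $d[v]\ge d_v$ at all times.

The algorithm is shown in Figure~\ref{F-alg}. We call the iteration of the outer loop
with index $i$ \emph{round} $i$. It settles the vertices of level $i$. The last line
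is a fallback for atypical inputs.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{rl}
1 & $S\gets\varnothing$\,; \ $r[v]\gets1$ for every $v\in V$\\
2 & \textbf{for} $i=0,1,\dots,20n$\\
3 & \quad add $2$ to $r[v]$ for every $v\in S$ if $|S|\le n/2$, and for every $v\notin S$ otherwise\\
4 & \quad \textbf{if} some $v\notin S$ has $d[v]<i+1$\\
5 & \quad\quad \textbf{for} $t=i+\delta,\ i+2\delta,\ \dots,\ i+1$\\
6 & \quad\quad\quad settle, in any order, every ordinary $v\notin S$ with $d[v]<t$\\
7 & \quad\quad\quad \textbf{while} some special $v\notin S$ has $d[v]<t$, settle one of least label\\
8 & \quad \textbf{if} $S=V$, return $d$ and $p$\\
9 & run Dijkstra's algorithm from scratch on all of $G$
\end{tabular}}
\caption{The SSSP algorithm. Labels are kept up to date according to
\eqref{E-label}.}\label{F-alg}
\end{figure}

\subsection{Correctness of the algorithm}

The first lemma says that the edges we need become visible in time.

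\begin{lemma}\label{L-visible}
Suppose that $S=B(j)$ at the start of round $j$, for every $j\le i$. Then after
line~3 of round $i$, every tight edge $(u,v)$ with $\ell(v)\le i$ is visible.
\end{lemma}

\begin{proof}
Let $k=\ell(v)-\ell(u)\ge0$, so that $c[u,v]=d_v-d_u<k+1$. Each of the $k$ rounds
$\ell(u)+1,\dots,\ell(v)$ starts with $u\in S$ and $v\notin S$, and therefore adds $2$
to one of $r[u]$ and $r[v]$. Thus $r[u]+r[v]\ge2k+2$, and the larger radius is at
least $k+1$.
\end{proof}

\begin{theorem}\label{T-correct}
Round $i$ starts with $S=B(i)$, and each vertex $v$ is settled with $d[v]=d_v$.
The algorithm returns a tree of shortest paths.
\end{theorem}

\begin{proof}
We use induction on $i$, starting from $B(0)=\varnothing$. Line~4 skips the inner loop
only when that loop would do nothing, so we may ignore it. It suffices to show that if
lines 6--7 start with $S=B(t-\delta)$ and correct labels on $S$, then they end with
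$S=B(t)$ and correct labels on $S$. Since $d[v]\ge d_v$, they settle only vertices of
$B(t)$.

Consider a moment at which the labels on $S$ are correct, and let
$x\in B(t)\setminus S$. Let $y$ be the first unsettled vertex on a shortest path to
$x$. Either $y=s$, or the path enters $y$ from $S$ by a tight edge, which is visible
by Lemma~\ref{L-visible}. In both cases
\begin{equation}\label{E-first}
 d[y]=d_y\le d_x<t\,.
\end{equation}

Suppose that line~6 is about to start and $x$ is ordinary. If $y\ne x$, then
$d_y\le d_x-\delta<t-\delta$, as the last edge of the path has weight at least
$\delta$. This contradicts $y\notin S$. So $y=x$ and $d[x]=d_x<t$. Hence line~6 settles
all ordinary vertices of $B(t)\setminus S$, with correct labels.

During line~7, then, $y$ is always special. By \eqref{E-first} the loop continues as
long as $S\ne B(t)$. Taking $x$ to be the vertex that the loop selects gives
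$d[x]\le d[y]\le d_x$, so its label is correct. This completes the induction.

Finally, for $v\ne s$ the edge $(p[v],v)$ is tight and $p[v]$ is settled before $v$.
So line~8 returns a tree of shortest paths, as does line~9.
\end{proof}

\subsection{Complexity of the algorithm}

Let $L$ be the number of edges of weight less than $\delta$. For $g:V\to\Z$, let
\[ \|g\|=\sum_{v}|g(v)|\,,\qquad
   E(g)=\bigl\{(u,v)\in E : c[u,v]<2|g(u)|+2|g(v)|+1\bigr\}\,. \]

\begin{definition}[Profiles]
A \emph{profile} is a function $g:V\to\Z$ that has $0$ as a median, i.e., at most
$n/2$ of its $n$ values are positive and at most $n/2$ are negative. If all vertices
are reachable from $s$, the \emph{profile of $s$} is $h(v)=\ell(v)-M$, where $M$ is
the largest integer with $|B(M)|\le n/2$.
\end{definition}

Note that $h$ is indeed a profile, as it is negative exactly on $B(M)$ and positive
exactly outside $B(M+1)$.

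\begin{theorem}\label{T-time}
The algorithm runs in $O(n^2)$ time on every input. If all vertices are reachable from
$s$ and the profile $h$ of $s$ satisfies $\|h\|\le20n$, then it runs in
$O(n+|E(h)|+L\log n)$ time.
\end{theorem}

\begin{proof}
We keep $S$ and $V\setminus S$ in doubly linked lists. Each vertex $v$ has a pointer
into each of its two adjacency lists. Whenever $r[v]$ is set or increased, both
pointers advance past all edges of weight less than $r[v]$. An edge so passed is
appended to a list stored at its tail. It is relaxed at once if the tail is settled,
and otherwise when the tail becomes settled. This maintains \eqref{E-label} with at
most two relaxations per visible edge. The special vertices are identified in line~1,
where all edges of weight less than $1$ are read.

Unsettled special vertices with finite labels are kept in a Fibonacci heap. An
unsettled ordinary vertex $v$ with a finite label is kept in bucket number
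$\lfloor d[v]\rfloor$, which is a doubly linked list. Radii and settled labels are
$O(n)$, so an array of $O(n)$ buckets suffices. By Theorem~\ref{T-correct}, the
buckets below $i$ are empty in round $i$, so line~4 need only inspect bucket $i$ and
the minimum of the heap. If the test succeeds, bucket $i$ is split for this round into
$1/\delta$ sub-buckets of width $\delta$, and each execution of line~6 empties the
next of them. Each vertex takes part in at most one split, and a change of label takes
$O(1)$ amortized time.

Lines 1--8 therefore take time
\begin{equation}\label{E-time}
 O\bigl(n+I+F+q\sqrt n+\min(L,n)\log n\bigr)\,,
\end{equation}
where $I$ is the number of radius increments, $F$ is the final number of visible
edges, and $q$ is the number of rounds in which the test of line~4 succeeds. As there
are $O(n)$ rounds, \eqref{E-time} is $O(n^2)$, and so is the cost of line~9.

Now suppose that $\|h\|\le20n$. Then $\ell(v)=h(v)-h(s)\le20n$ for every $v$, so line~9
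is not reached. By Theorem~\ref{T-correct}, $r[v]$ grows in round $i$ only if
$\ell(v)<i\le M$ or $M<i\le\ell(v)$, which happens at most $|h(v)|$ times. Hence
$I\le20n$ and $r[v]\le2|h(v)|+1$, which gives $F\le|E(h)|$. The test of line~4 succeeds
only if some vertex has level $i$. At most $2\sqrt n+1$ levels lie within $\sqrt n$ of
$M$, and at most $20\sqrt n$ vertices have $|h(v)|>\sqrt n$. Thus $q\le22\sqrt n+1$,
and \eqref{E-time} gives the claim.
\end{proof}

\section{Performance with exponential edge costs}\label{S-exp}

It remains to bound $\|h\|$, $|E(h)|$ and $L$ in $\Kn$. Apart from independence, all
we use about the scaled weights is that
\begin{equation}\label{E-tails}
 \Pr[\,c[u,v]\ge x\,]\le\ee^{-x/n}\quad(x\in\mathbb{R})\,,\qquad
 \Pr[\,c[u,v]<x\,]\le x/n\quad(x\ge0)\,.
\end{equation}
Both union bounds rely on the estimate
\begin{equation}\label{E-sum}
 \sum_{g:V\to\Z}\ee^{-\|g\|/4}
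 =\Bigl(1+\frac{2}{\ee^{1/4}-1}\Bigr)^{n}\le9^n\le\ee^{3n}\,.
\end{equation}

\subsection{Spread of the distances}

Call a profile $g$ \emph{feasible} if $c[u,v]\ge g(v)-g(u)-1$ for every edge $(u,v)$.
The profile of any source is feasible, because
$c[u,v]\ge d_v-d_u>\ell(v)-\ell(u)-1$.

\begin{lemma}\label{L-spread}
With probability at least $1-\ee^{-n}$, every feasible profile $g$ has $\|g\|\le20n$.
\end{lemma}

\begin{proof}
Fix a profile $g$. A median minimizes the sum of absolute deviations, so
$\sum_v|g(v)-g(u)|\ge\|g\|$ for every $u$. Summing over $u$ gives
$\sum_{\{u,v\}}|g(v)-g(u)|\ge n\|g\|/2$. For each unordered pair $\{u,v\}$, apply
\eqref{E-tails} to one of its two edges, chosen so that $g$ does not decrease along
it. By independence,
\[ \Pr[\,g\text{ is feasible}\,]
   \le\prod_{\{u,v\}}\ee^{-(|g(v)-g(u)|-1)/n}\le\ee^{\,n/2-\|g\|/2}\,. \]
If $\|g\|>20n$, this is at most $\ee^{\,n/2-5n}\,\ee^{-\|g\|/4}$. By \eqref{E-sum}, the
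sum over all such $g$ is at most $\ee^{\,n/2-5n+3n}\le\ee^{-n}$.
\end{proof}

\subsection{Number of light edges}

We use Chernoff's bound in the following form. If $X$ is a sum of independent
indicator variables with mean at most $\mu$, and $a\ge\mu>0$, then
$\Pr[X\ge a]\le(\ee\mu/a)^a$. (Apply Markov's inequality to $(a/\mu)^X$, whose mean is
at most $\ee^{a-\mu}$.)

\begin{lemma}\label{L-edges}
With probability at least $1-\ee^{-n}$, every profile $g$ with $\|g\|\le20n$ has
$|E(g)|\le700n$.
\end{lemma}

\begin{proof}
For a fixed such $g$, $|E(g)|$ is a sum of independent indicators. By \eqref{E-tails}
its mean is at most
\[ \sum_{u\ne v}\frac{2|g(u)|+2|g(v)|+1}{n}\le4\|g\|+n\le81n\,. \]
Since $81\ee/700<1/\ee$, we get $\Pr[\,|E(g)|\ge700n\,]\le\ee^{-700n}$. Each such $g$
contributes at least $\ee^{-5n}$ to \eqref{E-sum}, so there are at most $\ee^{8n}$ of
them. The lemma follows by a union bound.
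\end{proof}

\begin{lemma}\label{L-special}
With probability at least $1-\ee^{-n}$, we have $L\le4n/\ln n$.
\end{lemma}

\begin{proof}
By \eqref{E-tails} the mean of $L$ is at most $n\delta\le\sqrt n$. Let $a=4n/\ln n$.
Since $\ee\ln y\le y$ for all $y>0$, we have
$\ee\sqrt n/a=\ee\ln(n^{1/4})/\sqrt n\le n^{-1/4}$. Thus
$\Pr[L\ge a]\le n^{-a/4}=\ee^{-n}$.
\end{proof}

\subsection{Running time}

\begin{theorem}\label{T-main}
The algorithm of Figure~\ref{F-alg} solves the SSSP problem on every input with sorted
adjacency lists. There is an absolute constant $C$ such that on $\Kn$, with probability
at least $1-3\ee^{-n}$, its running time is at most $Cn$ for every source. Its expected
running time on $\Kn$ is $O(n)$.
\end{theorem}

\begin{proof}
Correctness is Theorem~\ref{T-correct}. With probability at least $1-3\ee^{-n}$, the
conclusions of Lemmas~\ref{L-spread}, \ref{L-edges} and~\ref{L-special} all hold. In
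that event $L\log n=O(n)$, and the profile $h$ of every source has $\|h\|\le20n$ and
$|E(h)|\le700n$. Theorem~\ref{T-time} then bounds the running time by $O(n)$. The
complementary event adds at most $3\ee^{-n}\cdot O(n^2)$ to the expectation.
\end{proof}

\section{Performance with uniform and other edge costs}\label{S-other}

The next theorem includes the uniform distribution on $[0,1]$, for which the tail
bounds of \cite{WZ} are weaker than in the exponential case.

\begin{theorem}\label{T-other}
Theorem~\ref{T-main} holds for the complete directed or undirected graph with any
independent non-negative weights, provided that each unscaled weight $w$ satisfies
$1-\ee^{-x}\le\Pr[w<x]\le x$ for all $x\ge0$.
\end{theorem}

\begin{proof}
After scaling, the hypothesis is \eqref{E-tails}, so the directed case is already
proved. View an undirected edge as two opposite edges of equal weight. The proof of
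Lemma~\ref{L-spread} uses only one edge from each pair, and is unaffected. The proofs
of Lemmas~\ref{L-edges} and~\ref{L-special} apply to the numbers of undirected edges,
so the bounds on $|E(g)|$ and $L$ at most double.
\end{proof}

\section{All-pairs shortest paths}\label{S-apsp}

\begin{theorem}
In $\Kn$, and in the models of Theorem~\ref{T-other}, the APSP problem can be solved
from unsorted input in $O(n^2)$ time, both in expectation and with probability at
least $1-3\ee^{-n}$.
\end{theorem}

\begin{proof}
The SSSP algorithm uses the order of a list only to find its edges of weight less than
an integer radius, and no radius exceeds $40n+3\le50n$. It is therefore enough to sort
each list by the integer key $\min(\lfloor c[u,v]\rfloor,50n)$. Counting sort does this
in $O(n)$ worst-case time per list. Now run the SSSP algorithm from each vertex, and
apply Theorem~\ref{T-main} or~\ref{T-other}, which cover all sources at once.
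\end{proof}

\section{Concluding remarks and open problems}\label{S-concl}

We have reproved the $O(n)$ bound of Wilson and Zwick and its all-pairs corollary,
with a smaller failure probability. We made no attempt to optimize constants. Their
lower bound for forward-only algorithms, their asymptotic count of pertinent edges and
their results on Weibull weights are separate theorems, which we have neither used nor
reproved.

Our analysis needs both inequalities in \eqref{E-tails} to hold at the same scale. It
therefore leaves open the question, raised in \cite{WZ}, of whether backward scans
help in the more general end-point independent model.

\end{document}
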